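\documentclass[oneside,fleqn,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{Theorem}{Theorem}
\renewcommand\theTheorem{\Alph{Theorem}}
\newcounter{para}[section]
\renewcommand\thepara{\thesection.\arabic{para}}
\newcommand\parag{\par\medskip\noindent\refstepcounter{para}\textbf{\thepara.}\ }
\swapnumbers
\newtheorem{Lemma}[para]{Lemma}
\newtheorem{Proposition}[para]{Proposition}
\newtheorem{Corollary}[para]{Corollary}
\newlist{thmlist}{enumerate}{1}
\setlist[thmlist]{nosep,label=\textup{(\emph{\roman*})}}

\newcommand\kk{\Bbbk}
\newcommand\A{\mathcal A}
\newcommand\D{\mathscr D}
\renewcommand\O{\mathscr O}
\newcommand\HH{H\!H}
\newcommand\HC{H\!C}
\newcommand\dR{\mathrm{dR}}
\newcommand\dd{\mathsf d}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\End{End}
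\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator\Res{Res}

\title[Differential operators tangent to an arrangement]{Hochschild cohomology of algebras of differential operators tangent to a central arrangement of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E40; Secondary 14N20, 16S32}

\begin{document}

\begin{abstract}
We study the algebra $\D(\A)$ generated by the polynomial functions and the logarithmic vector fields of a central hyperplane arrangement $\A$ in characteristic zero. We show that it has finite global dimension exactly when $\A$ is free. In that case its Hochschild cohomology is finite-dimensional: we give a finite model for it, find its top degree and compute its second component, whose dimension turns out not to be combinatorial. For every arrangement, free or not, we determine the outer derivations and the automorphisms of $\D(\A)$, show that the former generate the Orlik--Solomon algebra, and recover $\A$ from $\D(\A)$.
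\end{abstract}

\maketitle

Throughout, $\kk$ is a field of characteristic zero and $\A$ is a central arrangement of $n$ hyperplanes in a vector space $V$ of dimension $\ell\geq1$. We write $S$ for the algebra of polynomial functions on $V$, choose a linear equation $\alpha_H$ for each $H\in\A$, and put $Q=\prod_H\alpha_H$. The arrangement is \emph{free} if Saito's module \cite{Saito}
\[
\Der(\A)=\{\delta\in\Der(S):\delta(Q)\in QS\}
\]
is free over $S$. Our subject is the subalgebra $\D(\A)$ of $\End_\kk(S)$ generated by $S$ and $\Der(\A)$. We always assume that $\A$ is \emph{essential}, that is, that its hyperplanes intersect in $0$. Dropping this assumption only tensors $\D(\A)$ with a Weyl algebra, which does not affect Hochschild cohomology.

F.~Kordon and M.~Su\'arez-\'Alvarez \cite{KSA} studied this algebra for $\ell=2$ and $n\geq5$. They computed its Hochschild cohomology and its automorphisms, proved that it is twisted Calabi--Yau and that it determines $\A$, and expressed the expectation that most of their results extend to free arrangements of any rank. Kordon and Th.~Lambre then treated the case of three lines \cite{KL1}. In \cite{KL2} they found the center when $\Der(\A)$ has a triangular basis, and found $\HH^1$ for the arrangements $xyz(x^r-y^r)(x^r-z^r)(y^r-z^r)=0$. We know of no other computation for irreducible arrangements of rank greater than two.

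Here we work in arbitrary rank. Freeness turns out to be necessary for the homological properties found in \cite{KSA}, and superfluous for the results on derivations and automorphisms.

\bigskip

We begin with the homological properties.

\begin{Theorem}\label{thm:A}
The following conditions are equivalent:
\begin{thmlist}
\item the arrangement $\A$ is free;
\item the algebra $\D(\A)$ is twisted Calabi--Yau;
\item the algebra $\D(\A)$ has finite global dimension.
\end{thmlist}
When they hold, the Calabi--Yau and global dimensions are $2\ell$, and the modular automorphism is $u\mapsto Q^{-1}uQ$.
\end{Theorem}

What is new here is that (\emph{iii}) implies (\emph{i}). Finiteness of the global dimension for free divisors goes back to F.\,J.~Calder\'on-Moreno \cite{CM}, and the Calabi--Yau property is a special case of the duality theorems of S.~Chemla \cite{Chemla} and of Lambre and P.~Le~Meur \cite{LLM}.

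By K\"unneth's formula, the Hochschild cohomology for a free arrangement is the tensor product of those for its irreducible factors. For these we have the following.

\begin{Theorem}\label{thm:B}
Let $\A$ be free and irreducible, with exponents $1=d_1<d_2\leq\dots\leq d_\ell$, and let $B$ be the connected graded algebra generated by $S$ and the derivations that annihilate $Q$. Then $\HH^\bullet(\D(\A))$ is finite-dimensional, and its Hilbert series is $(1+t)\,q(t)$, with
\[
q(t)=\sum_{i=0}^{2\ell-2}\dim\HC_{2\ell-2-i}(B)_n\cdot t^i=1+(n-1)t+\cdots.
\]
The polynomial $q$ has degree exactly $2\ell-2$, and
\[
q(-1)=\ell+\#\{i\geq2:\text{$d_i-1$ divides $n$}\}.
\]
\end{Theorem}

Here $\HC_\bullet(B)_n$ is the component of degree $n$ of the cyclic homology of $B$, which is computed by a finite-dimensional complex. For $r+2\geq3$ lines the exponents are $1$ and $r+1$, and the theorem immediately gives the series
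\[
1+(r+2)t+(2r+3+\epsilon)t^2+(r+2+\epsilon)t^3,
\]
with $\epsilon=1$ if $r$ divides $r+2$ and $\epsilon=0$ otherwise. This recovers the series of \cite{KSA} and \cite{KL1}, and explains why three and four lines are exceptional.

To describe $\HH^2$ in higher rank we need some terminology. Let $X$ be a flat of codimension $2$, lying in $m_X$ hyperplanes. We call $X$ \emph{multiple} if $m_X\geq3$. In that case a hyperplane containing $X$ is \emph{anchored} if it contains a second multiple flat, and $a_X$ is the number of such hyperplanes. A flat $X$ with $m_X=3$ is \emph{loose} if each flat of codimension $3$ inside $X$ lies in at most one multiple flat other than $X$. We let $\lambda(\A)$ be the number of loose flats with $a_X=3$.

Next, let $T(\A)$ be the space of families $g=(g_H)_{H\in\A}$, with $g_H$ a linear form on $H$, such that $\sum c_Hg_H|_X=0$ for each flat $X$ of codimension $2$ and each linear relation $\sum_{H\supseteq X}c_H\alpha_H=0$. These are the first order deformations of $\A$ that preserve the flats of codimension $2$. Each $\xi\in\End(V)$ gives such a family, namely $(\alpha_H\circ\xi|_H)_H$, and we let $\tau(\A)$ be the dimension of $T(\A)$ modulo these trivial ones. Finally, $M$ denotes the complement of the arrangement.

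\begin{Theorem}\label{thm:C}
If $\A$ is free and irreducible and $\ell\geq3$, then
\[
\dim\HH^2(\D(\A))=\dim H^2_\dR(M)+\tau(\A)+\lambda(\A)+\sum_{X\text{ multiple}}\max(0,3-a_X).
\]
\end{Theorem}

One would like a formula for the whole Hilbert series in terms of the intersection lattice. We deduce in Corollary~\ref{coro:noncomb} that no such formula exists, even for supersolvable arrangements of rank $3$. We have no closed expression for the individual dimensions in degrees $3,\dots,2\ell-1$ when $\ell\geq3$; for them we have only Theorem~\ref{thm:B}.

\bigskip

The remaining two theorems hold for all arrangements. For each $H\in\A$ there is a derivation $\partial_H$ of $\D(\A)$ which vanishes on $S$ and maps $\delta\in\Der(\A)$ to $\delta(\alpha_H)/\alpha_H$.

\begin{Theorem}\label{thm:D}
The center of $\D(\A)$ is $\kk$, and $\HH^1(\D(\A))$ is an abelian Lie algebra with the classes of the $\partial_H$ as a basis. The subalgebra of $\HH^\bullet(\D(\A))$ that it generates is a retract, and is isomorphic to the Orlik--Solomon algebra $H^\bullet_\dR(M)$.
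\end{Theorem}

\begin{Theorem}\label{thm:E}
The non-zero normal elements of $\D(\A)$ are the divisors in $S$ of the powers of $Q$. If $G\subseteq\GL(V)$ is the stabilizer of $\A$, then
\[
\Aut(\D(\A))\cong G\ltimes(\kk^{\A}\times S/\kk).
\]
Two essential arrangements have isomorphic algebras if and only if they are linearly isomorphic.
\end{Theorem}

After some preliminaries in Section~\ref{sect:algebra}, we prove Theorem~\ref{thm:D} in Section~\ref{sect:h1} and Theorem~\ref{thm:A} in Section~\ref{sect:cy}. Sections~\ref{sect:hh}, \ref{sect:h2} and~\ref{sect:autos} contain the proofs of Theorems~\ref{thm:B}, \ref{thm:C} and~\ref{thm:E}, respectively.

\smallskip

\noindent\textbf{Some notations.} We abbreviate $U=\D(\A)$ and $L=\Der(\A)$, and write $\D(Z)$ for the algebra of differential operators on a smooth affine variety $Z$. The \emph{order} of an operator has its usual meaning, and its \emph{degree} is its eigenvalue for the commutator with the Euler derivation $E$. Our general references are \cite{OT} for arrangements and \cite{Loday} for Hochschild and cyclic homology.

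\section{The algebra of differential operators associated to a central arrangement}\label{sect:algebra}

\parag\label{p:local} A derivation $\delta$ is in $L$ if and only if $\delta(\alpha_H)\in\alpha_HS$ for all $H$. Since $\delta\alpha_H=\alpha_H(\delta+\delta(\alpha_H)/\alpha_H)$, each $\alpha_H$ is normal in $U$, and we may invert it. As $\A$ is essential, $L$ contains no non-zero constant field, so $U$ is non-negatively graded.

For a flat $X$, let $\A_X$ be the set of hyperplanes containing $X$, and let $\bar\A_X$ be the essential arrangement they induce in $V/X$. Put $Q_X=\prod_{H\supseteq X}\alpha_H$ and $Q^X=Q/Q_X$, and let $X^\circ$ be the open set of $X$ where $Q^X\neq0$. As $Q^X\Der(\A_X)\subseteq L\subseteq\Der(\A_X)$, we have
\[
U[1/Q^X]=\D(\A_X)[1/Q^X],
\]
and in particular $U[1/Q]=\D(M)$. The choice of a complement to $X$ identifies $\D(\A_X)$ with $\D(\bar\A_X)\otimes\D(X)$. Similarly, the algebra of a product of arrangements is the tensor product of the algebras of the factors. If $\A$ is free, then so is $\bar\A_X$.

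We will use the standard fact that if $R'$ is an Ore localization of an algebra $R$ and $N$ is an $R'$-bimodule, then $H^\bullet(R',N)=H^\bullet(R,N)$.

\parag\label{p:B} Suppose that $\A$ is irreducible. Then $L=SE\oplus L'$ with $L'=\{\delta:\delta(Q)=0\}$. An element of $L$ of degree $0$ has all the $\alpha_H$ as eigenvectors, so by irreducibility it is a multiple of $E$. Hence $L'$ lies in positive degrees, and the algebra $B$ generated by $S$ and $L'$ is a connected graded domain. It is noetherian, since it has a filtration whose graded ring is a quotient of $\Sym_SL'$.

Let $e=\ad E|_B$ be the derivation that multiplies homogeneous elements by their degree. We have
\[
U=\bigoplus_{j\geq0}BE^j=B[E;e].
\]
The sum is direct because $Q$ is central in $B$, while $(\ad Q)^k$ annihilates $E^j$ for $j<k$ and does not annihilate $E^k$.

If $\A$ is moreover free, then $L'$ has a basis $\delta_2,\dots,\delta_\ell$ with $\deg\delta_i=d_i-1$, and $\sum_id_i=n$. The symbols of $E,\delta_2,\dots,\delta_\ell$ are algebraically independent over $S$. Therefore $U$ and $B$ are the enveloping algebras \cite{Rinehart} of the Lie--Rinehart pairs $(S,L)$ and $(S,L')$, and their graded rings for the order filtration are $\Sym_SL$ and $\Sym_SL'$.

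\parag\label{p:dR} Put $\omega_H=d\alpha_H/\alpha_H$. By Brieskorn's theorem \cite[Section 5.4]{OT}, the subalgebra $\mathscr R$ of $\Omega^\bullet(M)$ generated by these forms maps isomorphically onto $H^\bullet_\dR(M)$. This is the Orlik--Solomon algebra.

The operator $\partial_H=[-,\log\alpha_H]$ is a derivation of $\D(M)$ which lowers order and preserves $U$. These derivations commute with each other, and $\exp(\partial_H)(u)=\alpha_H^{-1}u\alpha_H$; both claims can be checked on generators. There are algebra isomorphisms
\begin{equation}\label{eq:dR}
H^\bullet(U,\D(M))=\HH^\bullet(\D(M))=H^\bullet(\D(V),\D(M))\cong H^\bullet_\dR(M),
\end{equation}
under which $\partial_H$ corresponds to $\omega_H$. The last one is classical. The third space is computed by the Koszul complex of the commuting operators $\ad x_i$ and $\ad(\partial/\partial x_i)$ on $\D(M)$; the cohomology of the $\ad x_i$ is $\O(M)$, in degree zero, and what remains is the de Rham complex.

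\section{The first cohomology space and the subalgebra it generates}\label{sect:h1}

\begin{Lemma}\label{lemma:normalizer}
If $u\in\D(M)$ and $[u,U]\subseteq U$, then $u\in U$.
\end{Lemma}

\begin{proof}
Since $[E,u]\in U$, the components of $u$ of non-zero degree are in $U$, and we may assume that $u$ has degree $0$.

Fix $H\in\A$, take coordinates $x=\alpha_H,y_2,\dots,y_\ell$, and put $\theta=x\partial_x$. The monomials $\theta^a\partial_y^b$ are a basis of $\D(M)$ over $\O(M)$ and of $U[1/Q^H]$ over $S[1/Q^H]$. The commutator $[\theta,u]$ is in $U[1/Q^H]$, and is obtained by applying $\theta$ to the coefficients of $u$. As $\theta$ preserves the order of a pole along $H$, we get $u\in U[1/Q^H]$.

We now show, by induction on the order, that every operator $u$ of degree $0$ which lies in all the $U[1/Q^H]$ is in $U$. Evaluate its principal symbol at the covector $\sum_Ht_H\omega_H(v)$, with $v\in M$ and $t\in\kk^\A$. The result has no poles along any hyperplane and has degree $0$ in $v$, so it is a polynomial $P(t)$.

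If $\sum c_H\alpha_H=0$ is a linear relation, translating $t$ by $(c_H\alpha_H(v))_H$ does not change the covector. So $P$ is a polynomial in linear forms $\sum\mu_Ht_H$ that vanish on all these vectors. For such a form we have $\sum\mu_Hc_H\alpha_H=0$ for every relation $c$. There is therefore a $\delta\in L$ of degree $0$ with $\delta(\alpha_H)=\mu_H\alpha_H$ for all $H$, and its symbol evaluates to $\sum\mu_Ht_H$. The $\omega_H(v)$ span the cotangent space at $v$, so $u$ has the same principal symbol as a polynomial in such derivations. Subtracting that polynomial lowers the order.
\end{proof}

\begin{Proposition}\label{prop:OS}
There is a morphism of algebras $\mathscr R\to\HH^\bullet(U)$ mapping each $\omega_H$ to the class of $\partial_H$.
\end{Proposition}

\begin{proof}
We integrate over straight simplices, as in the van Est construction; compare \cite{Dupont}. Let $\mathscr C^k$ be the ring of power series in variables $y_{H,i}$, with $H\in\A$ and $1\leq i\leq k$, and write $y_i=(y_{H,i})_H$. With the differential
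\[
F\mapsto F(y_2,\dots,y_{k+1})-F(y_1+y_2,y_3,\dots)+\dots+(-1)^{k+1}F(y_1,\dots,y_k),
\]
$\mathscr C^\bullet$ is the cochain complex of the additive formal group of $\kk^\A$. It is the product of its homogeneous components, and in characteristic zero its $k$th cohomology is concentrated in polynomial degree $k$.

For $F\in\mathscr C^k$, let $\Phi(F)$ be the Hochschild cochain obtained by letting $y_{H,i}$ act as $\partial_H$ on the $i$th factor of $U^{\otimes k}$ and then multiplying. This makes sense because the $\partial_H$ commute and are locally nilpotent, and $\Phi$ is a morphism of complexes by the Leibniz rule.

Given a sequence $J=(H_1,\dots,H_k)$, put
\[
I_J=\int_{\Delta^k}d\log p_{H_1}\wedge\dots\wedge d\log p_{H_k},
\qquad
p_H=\sum_{i=0}^ks_i\exp(y_{H,1}+\dots+y_{H,i}).
\]
Here $s_0,\dots,s_k$ are barycentric coordinates, $d$ is taken with respect to them, and we integrate coefficient by coefficient. Stokes' formula on $\Delta^{k+1}$ shows that $I_J$ is a cocycle. Its component of degree $k$ is $\frac1{k!}\det(y_{H_j,i})$, so $\Phi(I_J)$ represents $\partial_{H_1}\smile\dots\smile\partial_{H_k}$.

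Suppose that $\sum_Jc_J\,\omega_{H_1}\wedge\dots\wedge\omega_{H_k}=0$ on $M$. It suffices to show that $\Phi(\sum c_JI_J)=0$. For fixed $u_1,\dots,u_k\in U$, the map
\[
f_0\otimes\dots\otimes f_k\in\O(M^{k+1})\longmapsto f_0u_1f_1\cdots u_kf_k\in\D(M)
\]
vanishes on a power of the ideal of the diagonal, so it extends to the completion. Since $\exp\partial_H$ is conjugation by $\alpha_H$, the element $\Phi(F)(u_1,\dots,u_k)$ is the image under this map of the formal function of $(v_0,\dots,v_k)$ obtained from $F$ by substituting
\[
y_{H,i}=\log\bigl(\alpha_H(v_i)/\alpha_H(v_{i-1})\bigr).
\]
This substitution turns $p_H$ into $\alpha_H(\sum s_iv_i)/\alpha_H(v_0)$. It therefore turns $\sum c_JI_J$ into the integral of the pullback of the zero form along $s\mapsto\sum s_iv_i$, which is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
A central element of $U$ is central in $\D(M)$, hence a scalar. By \eqref{eq:dR}, every derivation of $U$ has the form $\sum c_H\partial_H+\ad u$ with uniquely determined $c_H\in\kk$ and some $u\in\D(M)$. Lemma~\ref{lemma:normalizer} gives $u\in U$, so the commuting derivations $\partial_H$ give a basis of $\HH^1(U)$. Finally, the composition of the map of Proposition~\ref{prop:OS} with $\HH^\bullet(U)\to H^\bullet_\dR(M)$ is Brieskorn's isomorphism.
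\end{proof}

\section{The Calabi--Yau property}\label{sect:cy}

\parag An algebra $R$ is \emph{twisted Calabi--Yau} of dimension $d$ if it has a finite resolution by finitely generated projective bimodules and $\Ext^\bullet_{R^e}(R,R^e)$ is concentrated in degree $d$, where it is $R$ with the right action twisted by an automorphism, the \emph{modular} one. It is \emph{Calabi--Yau} if this automorphism can be taken to be the identity.

We use \cite[Theorem 2]{LLM} in the following form. Let $N$ be a Lie--Rinehart algebra over $S$ with basis $\nu_1,\dots,\nu_k$, and let $\mathrm{vol}$ be a constant volume form on $V$. Then its enveloping algebra is twisted Calabi--Yau of dimension $\ell+k$. The modular automorphism fixes $S$ and maps $\delta\in N$ to $\delta+\chi(\delta)$, where $\chi(\delta)\in S$ is the factor by which the Lie derivative along $\delta$ multiplies $\nu_1\wedge\dots\wedge\nu_k\otimes\mathrm{vol}$.

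\begin{Proposition}\label{prop:CY}
If $\A$ is free, then $U$ is twisted Calabi--Yau of dimension $2\ell$, with modular automorphism $u\mapsto Q^{-1}uQ$, and has global dimension $2\ell$. If $\A$ is also irreducible, then $B$ is Calabi--Yau of dimension $2\ell-1$.
\end{Proposition}

\begin{proof}
By Saito's criterion, contracting $\mathrm{vol}$ with a basis of $L$ gives a non-zero scalar multiple of $Q$. Hence $\chi(\delta)=\delta(Q)/Q$ for $N=L$. Contracting it with $\delta_2\wedge\dots\wedge\delta_\ell$ gives a $1$-form that vanishes on $L'$ and whose value on $E$ is a non-zero scalar multiple of $Q$. This form is a scalar multiple of $dQ$, so $\chi=0$ for $N=L'$.

The global dimension of $U$ is at most $2\ell$. The degree zero component of $U$ is a commutative polynomial ring and a quotient of $U$, so there is a one-dimensional module $N_1$. For a suitable twist $N_2$ of it, duality \cite{VdB} identifies $\Ext_U^{2\ell}(N_1,N_2)=H^{2\ell}(U,\hom(N_1,N_2))$ with $H_0$ of a symmetric one-dimensional bimodule, which is not zero.
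\end{proof}

\parag For the converse we need a theorem of J.\,J.~Zhang \cite{Zhang}: a connected graded noetherian algebra of finite global dimension is a domain, provided that each of its graded prime quotients other than $\kk$ has a non-zero homogeneous normal element of positive degree.

\begin{Proposition}\label{prop:converse}
If $U$ has finite global dimension, then $\A$ is free.
\end{Proposition}

\begin{proof}
The algebra $U$ is a free module over the algebra $B$ of each irreducible factor of $\A$. Restricting a finite projective resolution of a one-dimensional graded $U$-module shows that the trivial $B$-module has finite projective dimension, so $B$ has finite global dimension. We may thus assume that $\A$ is irreducible and that $B$ has finite global dimension, and we have to show that $L'$ is free.

Every graded quotient of $B$ other than $\kk$ has a non-zero homogeneous normal element of positive degree. Indeed, either some $\alpha_H$ has non-zero image, or the quotient is generated by the image of $L'/S_+L'$. In the second case this image is a finite-dimensional positively graded Lie algebra, whose elements of top degree are central.

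Choose a basis $x_1,\dots,x_\ell$ of $V^*$ among the $\alpha_H$, and put $B^{(j)}=B/(x_1,\dots,x_j)$. Suppose that $j<\ell$ and that $B^{(j)}$ has finite global dimension. By Zhang's theorem it is a domain, so the non-zero normal element $x_{j+1}$ is regular in it. The complex $B^{(j+1)}\otimes^{\mathbf L}_{B^{(j)}}\kk$ is then a perfect complex of graded $B^{(j+1)}$-modules with $H_0=\kk$, $H_1=\kk(-1)$ and no other homology. It splits, because the second syzygies of $\kk$ are generated in degrees at least $2$, so that $\Ext^2(\kk,\kk(-1))$ vanishes in degree $0$. Thus $\kk$ is perfect over $B^{(j+1)}$, and this algebra has finite global dimension. By induction $x_1,\dots,x_\ell$ is a regular sequence on $B$, and therefore $B$ is a free graded left $S$-module.

Let $\bar B=B/S_+B$, and let $\nu_1,\dots,\nu_k$ be homogeneous elements of $L'$ lifting a basis of the image of $L'$ in $\bar B$. The ordered monomials in the $\nu_i$ span $\bar B$. We show that they are independent by the usual argument for primitive elements of a bialgebra. For $m\geq1$, the $m$th tensor power of $B$ over $S$ is torsion-free, so it embeds in the $m$th tensor power of the left module $\D(M)$ over $\O(M)$. The latter is a left $\D(M)$-module by the Leibniz rule, and the former is stable under $S$ and $L'$, hence under $B$. The map $b\mapsto b\cdot(1\otimes\dots\otimes1)$ is $S$-linear, so it induces a map
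\[
\bar B\to\bar B^{\otimes m}\to(\bar B/\kk)^{\otimes m}.
\]
This map annihilates the monomials of length less than $m$, and sends those of length $m$ to the corresponding symmetrized tensors, which are independent. So there is no non-trivial relation whose longest monomials have length $m$.

The ordered monomials are therefore an $S$-basis of $B$. In particular, the $\nu_i$ are linearly independent over $S$, so their symbols are algebraically independent. An element of $B$ of order at most $1$ thus lies in $S\oplus\bigoplus_iS\nu_i$, and this gives $L'=\bigoplus_iS\nu_i$.
\end{proof}

A twisted Calabi--Yau algebra has finite global dimension, so Propositions~\ref{prop:CY} and~\ref{prop:converse} prove Theorem~\ref{thm:A}.

\section{The Hochschild cohomology of $\D(\A)$}\label{sect:hh}

\parag In this section $\A$ is free and irreducible, and $d=2\ell-1$. The Hilbert series of $B$ is $\prod_{i=1}^d(1-t^{w_i})^{-1}$, where the weights $w_i$ are $1$, repeated $\ell$ times, and $d_2-1,\dots,d_\ell-1$. Their sum is $n$. Since $B$ has a finite resolution by finitely generated graded free bimodules, its Hochschild cohomology with graded coefficients is graded.

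\begin{Lemma}\label{lemma:duality}
We have $\HH^i(B)_0\cong\HH_{d-i}(B)_n$, and the cup product with $e$ makes $\HH^\bullet(B)_0$ an exact complex.
\end{Lemma}

\begin{proof}
The generator of $\Ext^d_{B^e}(B,B^e)\cong B$ is unique up to a scalar, and is homogeneous, say of degree $-a$. The alternating sum of the Hilbert series of the spaces of generators in a finite free graded resolution of the bimodule $B$ is $p(t)=\prod(1-t^{w_i})$. Dualizing the resolution gives $p(1/t)=(-1)^dt^{-a}p(t)$, so $a=n$. The first claim is now Van den Bergh's duality \cite{VdB}.

This duality is the cap product with a fundamental class \cite[Th\'eor\`eme 4.2]{Lambre}, so up to sign it turns the cup product with $e$ into the contraction $\iota_e$. We have $e\smile e=0$ by graded commutativity. Rinehart's formula \cite[Section 4.1]{Loday} says that the graded commutator of $\iota_e$ with Connes' operator is, up to sign, the Lie derivative along $e$. On $\HH_\bullet(B)_n$ this is multiplication by $n\neq0$, so $\iota_e$ is exact there.
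\end{proof}

\begin{Proposition}\label{prop:reduction}
The spaces $\HH^i(U)$ and $\HH^i(B)_0$ have the same dimension for all $i$.
\end{Proposition}

\begin{proof}
Since $U=B[E;e]$, there is an exact sequence of bimodules
\[
0\to U\otimes_BU\to U\otimes_BU\to U\to0,
\]
whose first map sends $1\otimes1$ to $E\otimes1-1\otimes E$. In the resulting long exact sequence, this map induces the endomorphism of $H^\bullet(B,U)$ given on cochains by
\[
\phi\mapsto[E,\phi(-)]-\sum_j\phi(\dots,e(b_j),\dots),
\]
which is multiplication by the degree. It follows that
\[
\HH^i(U)\cong H^i(B,U)_0\oplus H^{i-1}(B,U)_0.
\]

Filter the $B$-bimodule $U$ by the degree in $E$. Each subquotient is isomorphic to $B$, and $E^kb=bE^k+k\,e(b)E^{k-1}+\cdots$. The spectral sequence converging to $H^\bullet(B,U)_0$ therefore has first page $\HH^\bullet(B)_0\otimes\kk[E]$, with differential
\[
\phi\otimes E^k\mapsto\pm k\,(e\smile\phi)\otimes E^{k-1}.
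\]
By Lemma~\ref{lemma:duality}, the second page is concentrated in the column $k=0$, and
\[
H^i(B,U)_0\cong\HH^i(B)_0/e\smile\HH^{i-1}(B)_0.
\]
By exactness again, the dimensions of these quotients for $i$ and $i-1$ add up to $\dim\HH^i(B)_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In degree $n>0$, Connes' sequence breaks into short exact sequences
\[
0\to\HC_{j-1}(B)_n\to\HH_j(B)_n\to\HC_j(B)_n\to0;
\]
see \cite[Theorem 4.1.13]{Loday}. These spaces are finite-dimensional, and $\HH_j(B)=0$ for $j>d$. With Lemma~\ref{lemma:duality} and Proposition~\ref{prop:reduction}, this gives the formula for the Hilbert series. The first two coefficients of $q$ come from Theorem~\ref{thm:D}.

The coefficient of $t^{2\ell-2}$ is $\dim(B/[B,B])_n$. Let $k$ be the largest order of an element of $B_n$. If $b,b'$ are non-zero homogeneous elements with $bb'\in B_n$, then their orders add up to at most $k$, so $[b,b']$ has order less than $k$. An element of $B_n$ of order $k$ is therefore not in $[B,B]$, and the coefficient is not zero.

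Finally, $q(-1)$ is the Euler characteristic of $\HC_\bullet(B)_n$, which we compute following K.~Igusa \cite{Igusa}. This homology is that of the degree $n$ part of Connes' complex of $B_+$, a finite-dimensional complex whose terms depend only on the graded vector space $B_+$. We may thus replace $B$ by a polynomial ring on variables of degrees $w_1,\dots,w_d$, for which $\HC_j=\Omega^j/d\Omega^{j-1}$ in positive degrees \cite[Theorem 3.2.5]{Loday}. In a multidegree involving exactly $s$ variables this space has dimension $\binom{s-1}{j}$. The alternating sum over $j$ is $1$ if $s=1$ and $0$ otherwise. So $q(-1)$ is the number of weights $w_i$ that divide $n$.
\end{proof}

\section{The second cohomology space}\label{sect:h2}

\subsection*{The Cousin complex}

\parag In this section $\A$ is free. For a flat $X$ of codimension $c$, let $C_X(S)$ be the local cohomology module $H^c_X(S)$ with $Q^X$ inverted. If $x_1,\dots,x_c$ are coordinates on $V/X$ and we choose a complement to $X$, then
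\[
C_X(S)=(x_1\cdots x_c)^{-1}\kk[x_1^{-1},\dots,x_c^{-1}]\otimes\O(X^\circ).
\]
Filtering $V$ by the unions of the flats of each codimension gives the Cousin complex $(C^\bullet(S),\dd)$, in which $C^c(S)$ is the sum of the $C_X(S)$ with $X$ of codimension $c$; see \cite{Kempf}. It is a complex of $\D(V)$-modules. It is a resolution of $S$, because each $X^\circ$ is affine and the local cohomology along it is concentrated in degree $c$.

For a free $S$-module $N$ we put $C^\bullet(N)=C^\bullet(S)\otimes_SN$. In particular, $C^\bullet(U)$ is a resolution of $U$ by bimodules, with $L$ acting on the left by the Leibniz rule. We have $C_V(U)=\D(M)$ and $C_H(U)=\D(M)/U[1/Q^H]$, and the first differential takes principal parts. The order of operators gives a filtration $F_p$ on this complex, and an element $z\in F_p$ has a \emph{symbol} $\bar z\in C^\bullet(\Sym^pL)$. Taking the commutator with $f\in S$ or with $\delta\in L$ induces on symbols, up to sign, the contraction with $df$ or the Lie derivative along $\delta$.

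Let $K(\A)$ be the space of cocycles in $C^2(U)$ that commute with all elements of $U$.

\begin{Proposition}\label{prop:cousin}
We have $\HH^2(U)\cong H^2_\dR(M)\oplus K(\A)$. The space $K(\A)$ consists of the families $(z_X)$, with $X$ of codimension $2$ and $z_X\in K(\bar\A_X)$, such that $(z_X)_{X\supseteq Y}\in K(\bar\A_Y)$ for every flat $Y$ of codimension $3$. If $m_X=2$, then $K(\bar\A_X)=0$.
\end{Proposition}

\begin{proof}
Consider the spectral sequence $E_1^{c,j}=H^j(U,C^c(U))\Rightarrow\HH^{c+j}(U)$. By \ref{p:local},
\[
H^\bullet(U,C_X(U))=H^\bullet(\D(\A_X),C_X(U)).
\]
Suppose that $X$ is the hyperplane $x=0$, and grade everything by $\ad(x\partial_x)$. The algebra $\D(\A_X)$ has a Koszul resolution with generators of non-negative weight, whereas $C_X(U)$ has only negative weights. The cohomology thus lies in negative weights, and since the grading is inner it is zero. So the column $c=1$ vanishes. The column $c=0$ is $H^\bullet_\dR(M)$, and it survives by Theorem~\ref{thm:D}. As $E_2^{2,0}=K(\A)$, the first claim follows.

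A choice of complement identifies $C_X(U)$ with $C_0(\D(\bar\A_X))\otimes\D(X^\circ)$, where $0$ is the origin of $V/X$. When $X$ has codimension $2$, its central elements are therefore $K(\bar\A_X)\otimes1$. This does not depend on the complement, since two complements differ by the flow of a field in $\Der(\A_X)$, and such a field commutes with central elements. The same product decomposition along $Y$ shows that the $Y$-component of $\dd z$ is the one computed in $\bar\A_Y$, tensored with $1$. This proves the second claim. If $m_X=2$, then $C_0(\D(\bar\A_X))$ lies in negative degrees, so no non-zero element commutes with the Euler derivation.
\end{proof}

\parag\label{p:gamma} We construct elements of $K(\A)$ from principal parts. For $H\in\A$, choose a constant field $\partial$ with $\partial(\alpha_H)=1$, and put $\theta_H=\alpha_H\partial$. Modulo the ideal generated by $\alpha_H$ in $U[1/Q^H]$, the element $\theta_H$ is central and independent of the choice. If $p\geq1$ and $g=(g_H)$ is a family with $g_H\in\O(H^\circ)$, we thus have a well-defined element
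\[
\gamma^p(g)=\bigl(g_H\alpha_H^{-1}\theta_H^p\bigr)_{H\in\A}\in F_pC^1(U),
\]
and it commutes with $S$. A vector field $\xi\in\Der(S)$ has principal part $\gamma^1(g)$ with $g_H=\xi(\alpha_H)|_H$.

Suppose that the $g_H$ are linear forms, so that the cocycle $\dd\gamma^p(g)$ has degree $0$. Its component at a flat $X=H\cap H'$ with $m_X=2$ vanishes. Indeed, we may choose $\partial$ with $\partial(\alpha_{H'})=0$, and then the operator $g_H\alpha_H^{-1}\theta_H^p$ has zero principal part along $H'$; the same holds with $H$ and $H'$ exchanged, and $\dd^2=0$. If instead $X$ is multiple and $g_H$ vanishes on $X$ for all $H\supseteq X$, then the component at $X$ is the element $\dd\gamma^p(g)$ computed in $\bar\A_X$.

\subsection*{Arrangements of lines}

\parag\label{p:rank2} Let $\A$ consist of $r+2\geq3$ lines in the plane. Then $L$ has the basis $E$, $D=Q_y\partial_x-Q_x\partial_y$, and $[E,D]=rD$. Let $\zeta,\eta$ be the dual basis of $L^*$. These forms have degrees $0$ and $-r$, and
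\[
\eta=\frac{y\,dx-x\,dy}{(r+2)Q},\qquad df=E(f)\zeta+D(f)\eta.
\]
The Lie derivative along $D$ annihilates $\zeta$ and $dx\wedge dy$, and maps $\eta$ to $r\zeta$.

Let $R=\kk[x,y,\zeta,\eta]/(dx,dy)$. Let $R_p$ and $\tilde R_p$ be its components of order $p$ in $\zeta,\eta$ and of degrees $-2$ and $-2-r$, respectively. The pairing $\sigma\mapsto\Res(\langle\bar z,\sigma\rangle\,dx\wedge dy)$ identifies the symbols $\bar z\in C_0(\Sym^pL)$ of degree $0$ with the linear forms on the degree $-2$ part of $\Sym^pL^*$. Such a symbol is annihilated by contraction with $dx$ and $dy$ exactly when it factors through $R_p$. It is then invariant under $D$ exactly when it vanishes on $D\tilde R_p$.

Choose a vector $v_H$ spanning each line $H$. The value of $D$ at $v_H$ is $\kappa_Hv_H$, with $\kappa_H\neq0$ because $Q$ is square-free. There is a morphism of algebras $\ev_H:R\to\kk$ with $(x,y)\mapsto v_H$, $\eta\mapsto1$ and $\zeta\mapsto-\kappa_H$. We put
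\[
R_p'=\eta^pS_{pr-2}+\zeta\eta^{p-1}S_{(p-1)r-2}\subseteq R_p,
\]
and consider the following condition on a family of scalars $(c_H)$, which is void if $(p-1)r<2$:
\begin{equation}\label{eq:star}
\sum_Hc_H\kappa_Hf(v_H)=0\qquad\text{for all $f\in S_{(p-1)r-2}$.}
\end{equation}

\begin{Lemma}\label{lemma:local}
\leavevmode
\begin{thmlist}
\item We have $F_0K(\A)=0$. Every linear form on $R_1$ is a combination of the $\ev_H$.
\item If $(p-1)r\geq2$ and $z\in F_pK(\A)$, then $\bar z$ agrees on $R_p'$ with $\sum c_H\ev_H$ for a unique family $(c_H)$. This family determines $\bar z$ and satisfies \eqref{eq:star}.
\item If $p\geq1$ and the $g_H$ are linear, then $\dd\gamma^p(g)$ has symbol $\sum c_H\ev_H$, where $c_H$ is $g_H(v_H)$ times a non-zero constant independent of $g$. If $(p-2)r\leq1$ and \eqref{eq:star} holds, then $\dd\gamma^p(g)\in K(\A)$.
\item If $r=1$, then $F_2K(\A)$ is one-dimensional, and is spanned by $\dd\gamma^2(g)$ for any linear $g$ with exactly one non-zero component.
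\end{thmlist}
\end{Lemma}

\begin{proof}
In $R$ we have $Q\eta=0$, and $k\,f\zeta=-D(f)\eta$ for $f\in S_k$. Therefore $R_p$ is spanned by $\eta^pS_{pr-2}$ and, if there is a $b<p$ with $br=2$, the monomial $\zeta^{p-b}\eta^b$. Likewise, $\tilde R_p$ is spanned by $\eta^pS_{(p-1)r-2}$ and, if there is a $b<p$ with $br=r+2$, the monomial $\zeta^{p-b}\eta^b$. In particular $R_0=0$ and $R_1=\eta S_{r-2}$, and (\emph{i}) follows.

Suppose that $(p-1)r\geq2$. We claim that $(\ev_H):R_p'\to\kk^\A$ is bijective. If $(p-1)r\geq3$, then $R_p'=\eta^pS_{pr-2}$ is a quotient of $(S/QS)_{pr-2}$, and evaluation maps the latter bijectively to $\kk^\A$ because $pr-2\geq r+1$. If $(p-1)r=2$, then $R_p'=\eta^pS_r+\kk\zeta\eta^{p-1}$, and it suffices to see that no $h\in S_r$ has $h(v_H)=\kappa_H$ for all $H$. For such an $h$ the field $D-hE$, whose coefficients have degree $r+1$, would vanish on $r+2$ lines and so be zero, which is absurd.

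If $z\in F_pK(\A)$, then $\bar z$ vanishes on the monomial $\zeta^{p-b}\eta^b$ with $br=2$ and $b<p$, because this is a multiple of $D(\zeta^{p-b-1}\eta^{b+1})$. So $\bar z$ is determined by its restriction to $R_p'$. For $f\in S_{(p-1)r-2}$ we have $D(f\eta^p)=D(f)\eta^p+prf\zeta\eta^{p-1}\in R_p'$, and
\begin{equation}\label{eq:evD}
\ev_H(D(f\eta^p))=-(r+2)\kappa_Hf(v_H).
\end{equation}
This proves (\emph{ii}).

At the point $sv_H$, with $s\neq0$, the section $\theta_H$ of $L$ vanishes as a vector field. It is therefore a non-zero constant times $s^{-r}(D-\kappa_Hs^rE)$. So if $\sigma$ has order $p$ and degree $-2$, then $\sigma(\theta_H^p)$ is a non-zero constant times $s^{-2}\ev_H(\sigma)$ along $H$. Taking the residue first along $H$ and then at $s=0$ gives the formula for the symbol in (\emph{iii}).

The element $z=\dd\gamma^p(g)$ commutes with $S$ and with $E$. If $(p-2)r\leq1$, then $\tilde R_p=\eta^pS_{(p-1)r-2}$, so \eqref{eq:star} and \eqref{eq:evD} show that $\bar z$ is $D$-invariant. Then $[D,z]$ lies in $F_{p-1}C_0(U)$ and has degree $r$. All degrees in that space are at most $(p-1)r-2<r$, so $[D,z]=0$. This proves (\emph{iii}). For $r=1$ we have $R_1=0$ and $R_2=\kk\eta^2$, and (\emph{iv}) follows.
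\end{proof}

\subsection*{The general case}

\begin{Proposition}\label{prop:order1}
For every free arrangement, $\dim F_1K(\A)=\tau(\A)$.
\end{Proposition}

This is the part of $\HH^2(U)$ which deforms the arrangement itself; compare the admissible deformations of free divisors studied by M.~Torielli \cite{Torielli}.

\begin{proof}
Let $g\in T(\A)$ and let $X$ be a flat of codimension $2$. There is a linear field $\xi$ such that $g_H-\xi(\alpha_H)$ vanishes on $X$ for all $H\supseteq X$. Subtracting the principal part of $\xi$ from $\gamma^1(g)$ does not change $\dd\gamma^1(g)$. By \ref{p:gamma} and Lemma~\ref{lemma:local}(\emph{iii}), the $X$-component of $\dd\gamma^1(g)$ is therefore central. We obtain a map $g\mapsto\dd\gamma^1(g)$ from $T(\A)$ to $F_1K(\A)$, which vanishes on trivial families. As $F_0K(\A)=0$, we can study it on symbols, in $C^\bullet(L)$.

Observe that the kernel of $C^1(L)\to C^1(\Der S)$ consists of the elements $\gamma^1(g)$ with $g_H\in\O(H^\circ)$. If $\dd\gamma^1(g)=0$, then $\gamma^1(g)$ is the principal part of a vector field $\xi$ on $M$. By the observation $\xi$ has no poles, and $g_H=\xi(\alpha_H)|_H$. Taking the component of $\xi$ of degree $0$, we see that $g$ is trivial.

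Now let $z\in F_1K(\A)$, and write $\bar z=\dd\gamma$ with $\gamma\in C^1(L)$ of degree $0$. Since $z$ commutes with $S$, the image of $\bar z$ in $C^2(\Der S)$ is zero. After subtracting from $\gamma$ the principal part of a vector field on $M$ of degree $0$, we may thus assume that $\gamma=\gamma^1(g)$, with each $g_H\in\O(H^\circ)$ homogeneous of degree $1$.

Fix $X$ of codimension $2$. By Lemma~\ref{lemma:local}, $\bar z_X$ is the $X$-component of $\dd\gamma^1(g')$ for some linear forms $g_H'$ vanishing on $X$. The complex $C^\bullet(L)[1/Q^X]$ involves only the flats containing $X$, and is exact in positive degrees. As above, there is then a field $\xi\in\Der(S)[1/Q^X]$ with $g_H-g_H'=\xi(\alpha_H)|_H$ for all $H\supseteq X$. So these $g_H$ have no pole along $X$, and their restrictions to $X$ satisfy the linear relations that hold among the $\alpha_H$. As $X$ is arbitrary, each $g_H$ is a linear form and $g\in T(\A)$.
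\end{proof}

\parag\label{p:residue} The constraints on elements of higher order come from a residue formula. Suppose that $\ell=3$, and let $z\in F_pK(\A)$ and $\sigma\in\Sym^pL^*\otimes_S\Omega^3(V)$. Contracting $\bar z$ with $\sigma$ gives a cocycle in $C^2(\Omega^3(V))$. Applying $\dd$ and taking the residue at the origin, we get
\begin{equation}\label{eq:res}
\sum_{X\text{ multiple}}\Res_X(\bar z_X,\sigma)=0.
\end{equation}
Up to sign, the term at $X$ is computed as follows. Take coordinates $x,y,w$ with $X=\{x=y=0\}$, put $r_X=m_X-2$, and let $\zeta_X,\eta_X\in L^*$ be the forms of \ref{p:rank2} for $\bar\A_X$. Write $\sigma$ in terms of the basis $\zeta_X,\eta_X,dw$ of $L^*[1/Q^X]$, and discard the terms with a factor $dw$ in the symmetric part. Expand the coefficients as series in $x,y$ over $\kk[w^{\pm1}]$, apply $\bar z_X$, and take the coefficient of $dw/w$.

Define the \emph{$X$-degree} by giving $x$ and $y$ degree $1$ and $w$ degree $0$. Only the terms of $\sigma$ of $X$-degree $0$ contribute. The volume form has $X$-degree $2$, and all terms of an element of $L^*$ have $X$-degree at least $-r_X$. If $X'\neq X$, then all terms of $\eta_{X'}$ have non-negative $X$-degree, since at most one hyperplane contains both flats.

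\begin{Lemma}\label{lemma:anchor}
Let $z\in F_pK(\A)$, let $X$ be a multiple flat with $(p-1)r_X\geq2$, and let $(c_H)$ be the family attached to $z_X$ by Lemma~\ref{lemma:local}\textup{(\emph{ii})}. Then $c_H=0$ for every anchored $H$.
\end{Lemma}

\begin{proof}
Let $X'\neq X$ be a multiple flat in $H$, and put $r=r_X$ and $r'=r_{X'}$. By Proposition~\ref{prop:cousin} we may replace $\A$ by $\bar\A_{X\cap X'}$ and assume that $\ell=3$. Choose coordinates with $H=\{x=0\}$, $X=\{x=y=0\}$ and $X'=\{x=w=0\}$, and take
\[
\sigma=\eta_X^{p-1}\,\eta_{X'}\otimes y^{(p-1)r-2}\,w^{r'-1}\,dx\wedge dy\wedge dw.
\]
Its terms have $X'$-degree at least $-r'+(r'-1)+2=1$, and $X''$-degree at least $2$ for every other $X''\neq X$. So only $X$ contributes to \eqref{eq:res}.

Modulo $dw$ and terms of positive $X$-degree, $\eta_{X'}$ is a non-zero multiple of $w^{-r'}dx/x$. Therefore $\bar z_X$ vanishes on the element $y^{(p-1)r-2}\eta_X^{p-1}\,dx/x$ of $R_p'$. For a line $H'\neq H$ we have $\ev_{H'}(dx/x)=0$, because $\ev_{H'}(dx)=0$. On the other hand $\ev_H(dx/x)\neq0$, because $(dx/x)(\theta_H)=1$. Hence $c_H=0$.
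\end{proof}

\begin{Lemma}\label{lemma:loose}
Let $z\in F_2K(\A)$ be such that $\bar z_{X'}=0$ whenever $m_{X'}\geq4$. If $m_X=3$ and $\bar z_X\neq0$, then $X$ is loose.
\end{Lemma}

\begin{proof}
We may assume that $\ell=3$, and must show that there is at most one multiple flat other than $X$. Choose coordinates with $X=\{x=y=0\}$ and $\{w=0\}\in\A$. Let $D$ be the field of \ref{p:rank2} for $\bar\A_X$, extended by $D(w)=0$; it has degree $1$ and lies in $L[1/Q^X]$. Let $\delta_1,\delta_2,\delta_3$ be a homogeneous basis of $L$, of degrees $e_1,e_2,e_3$, with dual basis $\beta_1,\beta_2,\beta_3$. By homogeneity, $\beta_i(D)|_X=b_iw^{1-e_i}$ for some $b_i\in\kk$.

If $e_i\geq2$, apply \eqref{eq:res} to $\sigma=\eta_X\beta_i\otimes w^{e_i-2}dx\wedge dy\wedge dw$. At a flat $X'\neq X$ with $m_{X'}=3$, its terms have $X'$-degree at least $1$, so only $X$ contributes. That contribution is a non-zero multiple of $b_i\,\bar z_X(\eta_X^2)$, and therefore $b_i=0$.

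It follows that $\delta=\sum_{e_i\leq1}b_iw^{1-e_i}\delta_i$ is an element of $L$ of degree $1$ which is congruent to $D$ modulo $(x,y)L[1/Q^X]$. In particular $\delta(x),\delta(y)\in(x,y)^2$, and $\delta(w)=hw$ with $h$ a linear form in $x,y$. Replacing $\delta$ by $\delta-hE$ preserves the congruence. We obtain in this way a non-zero $\delta\in L$ with $\delta(w)=0$ and $\delta(x),\delta(y)\in\kk[x,y]$.

A hyperplane not containing $X$ has an equation $w+a(x,y)$. This form divides $\delta(w+a)=\delta(a)\in\kk[x,y]$, so $\delta(a)=0$. As $\delta\neq0$, the forms $a$ that occur span a space of dimension at most $1$. Hence all hyperplanes not containing $X$ have a line in common. A multiple flat other than $X$ lies in at least two of these hyperplanes, so it is that line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By a theorem of S.~Yuzvinsky \cite{Yuz}, the linear relations among the equations of a free arrangement are generated by those involving three of them. If $a_X=0$ for some multiple flat $X$, then $\bar\A_X$ is therefore a factor of $\A$. As $\A$ is irreducible of rank at least $3$, we have $a_X\geq1$ for all multiple $X$.

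In view of Propositions~\ref{prop:cousin} and~\ref{prop:order1}, it remains to find, for each $p\geq2$, the symbols of the elements of $F_pK(\A)$. Fix a multiple flat $X$, and put $r=r_X$.

Suppose first that $(p-1)r\geq2$. By Lemmas~\ref{lemma:local} and~\ref{lemma:anchor}, the $X$-component of such a symbol is determined by a solution of \eqref{eq:star} supported on the $r+2-a_X$ hyperplanes which are not anchored. There are $(p-1)r-1$ equations, and they form a Vandermonde system. The solutions thus form a space of dimension
\begin{equation}\label{eq:count}
\max\bigl(0,\,3-a_X-(p-2)r\bigr).
\end{equation}
If this is not zero, then $(p-2)r\leq1$, because $a_X\geq1$. Given a solution, Lemma~\ref{lemma:local}(\emph{iii}) provides linear forms $g_H$, vanishing on $X$ and supported on the same hyperplanes. We put $g_H=0$ for all other $H$. The hyperplanes involved contain no other multiple flat. By \ref{p:gamma}, $\dd\gamma^p(g)$ is then an element of $K(\A)$ which is supported at $X$ and has the prescribed symbol.

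The remaining case is $p=2$ and $r=1$. Given $z\in F_2K(\A)$, we can subtract elements of the kind just constructed so that $\bar z_{X'}=0$ whenever $m_{X'}\geq4$, without changing $z_X$. Lemma~\ref{lemma:loose} then shows that $\bar z_X=0$ unless $X$ is loose.

Conversely, let $z_X$ span $F_2K(\bar\A_X)$, and extend it by zero to the other flats. Let $Y\subseteq X$ be a flat of codimension $3$. If some hyperplane containing $X$ is not anchored in $\bar\A_Y$, then Lemma~\ref{lemma:local}(\emph{iv}) and \ref{p:gamma} show that this family lies in $K(\bar\A_Y)$. Such a hyperplane exists for every $Y$ if $X$ is loose or if $a_X\leq2$, and then the family lies in $K(\A)$ by Proposition~\ref{prop:cousin}. So this case contributes $1$ if $X$ is loose and $0$ if not, and $X$ is always loose when $a_X\leq2$.

We now add up over $p$. If $r\geq2$, only $p=2$ contributes in \eqref{eq:count}, giving $\max(0,3-a_X)$. If $r=1$, only $p=3$ contributes in \eqref{eq:count}, giving $\max(0,2-a_X)$. Together with $p=2$, this makes $3-a_X$ if $a_X\leq2$, and $1$ or $0$ if $a_X=3$, according to whether $X$ is loose or not. The sum over all $X$ is the one in the statement.
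\end{proof}

\parag For example, in the braid arrangement of rank at least $3$, every multiple flat has $m_X=a_X=3$ and none is loose. Also $\tau=0$. Indeed, take the equations of the hyperplanes $H_{0i}$ of a first order deformation as coordinates $x_i$. The other equations are then $x_i-u_{ij}x_j$ with $u_{ij}u_{jk}=u_{ik}$, and rescaling the $x_i$ makes all $u_{ij}$ equal to $1$. Hence $\HH^2(U)\cong H^2_\dR(M)$. For $Q=xyz(x-y)(x-z)$, on the other hand, there are two multiple flats, both with $a_X=1$, and $\dim\HH^2(U)=8+2+2=12$.

\begin{Corollary}\label{coro:noncomb}
There are supersolvable arrangements $\A_1$ and $\A_2$ in $\mathbb C^3$ with isomorphic intersection lattices such that $\dim\HH^2(\D(\A_1))\neq\dim\HH^2(\D(\A_2))$.
\end{Corollary}

\begin{proof}
For an irreducible arrangement of rank $3$, the number $\tau$ is the dimension of the Zariski tangent space to the realization space of its matroid. D.~Corey and D.~Luber \cite[Theorem 1.2]{CL} have found a matroid of rank $3$ whose complex realization space has a node. The node and a nearby smooth point give two arrangements of lines in $\mathbb P^2$ with the same lattice and different values of $\tau$.

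In each of them, add the lines joining a general point $P$ to all the intersection points. The resulting arrangements $\A_1$ and $\A_2$ are irreducible and have isomorphic lattices. They are supersolvable, since $P$ is modular, and hence free \cite[Theorem 4.58]{OT}. An element of $T(\A_i)$ amounts to a first order deformation of the original arrangement and an arbitrary displacement of $P$, so $\tau$ has increased by $2$ in both cases. All other terms in Theorem~\ref{thm:C} depend only on the lattice.
\end{proof}

\section{Automorphisms, isomorphisms and normal elements}\label{sect:autos}

\parag We return to an arbitrary essential arrangement. As in \cite{KSA}, we recover it from the normal elements; here we find those first, and deduce the automorphisms from them.

\begin{Lemma}\label{lemma:normal}
The non-zero normal elements of $U$ are the non-zero scalar multiples of the monomials in the $\alpha_H$.
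\end{Lemma}

\begin{proof}
These elements are normal by \ref{p:local}. Let $u\neq0$ be normal, so that $uU$ is a two-sided ideal. Taking iterated commutators with elements of $S$ shows that $J=uU\cap S$ is not zero. The ideal $J$ is stable under $L$, so $J[1/Q]$ is stable under all partial derivatives, and is therefore $\O(M)$. Thus $Q^k=uv$ for some $k$ and some $v\in U$. Orders add under multiplication, so $u$ and $v$ are in $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
The first claim is Lemma~\ref{lemma:normal}. The non-zero normal elements modulo scalars form the free commutative monoid on the $\alpha_H$. An isomorphism $\D(\A)\to\D(\A')$ therefore maps each $\alpha_H$ to a scalar multiple of some $\alpha_{H'}$, and this gives a bijection $\A\to\A'$. As these forms span the dual spaces, the isomorphism restricts to a linear isomorphism of the arrangements. The converse is clear, and the last claim follows.

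The same argument shows that $\Aut(U)=G\ltimes N$, where $N$ is the group of automorphisms fixing $S$ pointwise. Let $\psi\in N$. For $\delta\in L$, the operator $\omega(\delta)=\psi(\delta)-\delta$ commutes with $S$, so it is in $S$. The map $\omega$ is $S$-linear, and so defines a $1$-form on $M$, which is closed because $\psi$ preserves commutators. By Brieskorn's theorem,
\[
\omega=\sum_Hc_H\omega_H+df,
\]
with unique $c_H\in\kk$ and with $f\in\O(M)$ unique up to a constant. In particular $\delta(f)\in S$ for all $\delta\in L$. If $f$ had a pole along $H$, then so would $Q\,\partial(f)$ for a constant field $\partial$ transverse to $H$. Hence $f\in S$.

Conversely, for $c\in\kk^\A$ and $f\in S$, the automorphism $\exp(\sum c_H\partial_H-\ad f)$ belongs to $N$ and gives rise to this form $\omega$. Composition in $N$ corresponds to addition of forms, so $N\cong\kk^\A\times S/\kk$.
\end{proof}

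\end{document}
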